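\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sm}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\begin{document}
\title{Simple semilinear representations of infinite symmetric groups, and period fields}
\author{Claude}
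\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the symmetric group of an infinite set $\Psi$, and $K$ be a field with a non-trivial smooth $G$-action. We classify the simple smooth $K$-semilinear representations of $G$ in terms of finite-dimensional representations of open subgroups.

Suppose that $K=k(X^\Psi)^H$, where $H$ is an arbitrary algebraic group acting faithfully on a variety $X$ over an arbitrary field $k$. Then the simple objects of level $s$ correspond to irreducible $H\times\Sy_s$-equivariant vector bundles on the generic $H$-orbit in $X^s$. Depending on the generic stabilizers $H_s\subseteq H_{s-1}$, either all such bundles occur, or exactly those whose dual induces to zero from $H_s$ to $H_{s-1}$. This answers Rovinsky's question on a Schur--Weyl duality for simple objects. He treated tori and subgroups of $\PGL_2$, with possible omissions for $\PGL_2$ itself.

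We also prove that $K$ has a period extension if and only if the tannakian category of its finite-dimensional representations is neutral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation and goals}
Let $G=\Sy_\Psi$ be the group of all permutations of an infinite set $\Psi$. An action of $G$ is {\sl smooth} if each element is fixed by the pointwise stabilizer of a finite subset of $\Psi$. For a field $K$ with such an action, $\Sm_K(G)$ denotes the category of smooth $K$-semilinear representations of $G$.

If $K$ is the function field of the power $X^\Psi$ of a variety of positive dimension, then $K$ is an injective cogenerator of $\Sm_K(G)$ and is its only simple object. This form of Hilbert's Theorem 90 is due to Rovinsky \cite{H90,Lur}; Nagpal and Snowden \cite{NS} give another proof for the affine line. The opposite case of a trivial action on $K$ is that of linear representations, where the simple objects in any characteristic were found by Nagpal \cite[Theorem 1.10]{Nag}.

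In \cite{R}, Rovinsky asks how the simple and the injective objects over $K=k(X^\Psi)^H$ are related to the representations of the algebraic group $H$. He considers several actions of tori and of subgroups of $\PGL_2$. For $\PGL_2$ acting on $\mathbb P^1$ he finds infinite-dimensional simple objects, and leaves open whether his list is complete \cite[Theorems 1.10 and 7.13]{R}. He also asks whether every $K$ has an extension with the same constants over which Hilbert's Theorem 90 holds \cite[\S3]{R}.

Our goals are (i) to find the simple objects for all $K$, (ii) to express them through the representation theory of $H$ for all $H$ and $X$, and (iii) to settle the question on extensions. The Gabriel spectrum is not studied here.

\subsection{Basic notation}
For a finite $J\subset\Psi$, let $G_J$ be its pointwise stabilizer and $N_J=\Sy_J\times G_J$ be its setwise stabilizer. Throughout, $K$ is a field with a non-trivial smooth $G$-action, $k:=K^G$ and $K_J:=K^{G_J}$. For an open subgroup $U$, a $U$-{\sl module} is an object of $\Sm_K(U)$. It is {\sl trivial} if it is a direct sum of copies of $K$. For $U\subseteq U'$, set $\Ind_U^{U'}:=K\langle U'\rangle\otimes_{K\langle U\rangle}(-)$, where $K\langle U\rangle$ is the skew group ring.

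Each element $v$ of a smooth $G$-set $V$ has a {\sl support}, the least finite $I$ such that $G_I$ fixes $v$. The elements with support in $A\subseteq\Psi$ form a subset $V_A$, and $V^{(j)}:=V_{\Psi\sm\{j\}}$.

\subsection{Results}
\subsubsection{General results}
For each $s\ge0$, fix a subset $J\subset\Psi$ of order $s$. For a finite-dimensional $N_J$-module $\rho$, set $M(\rho):=\Ind_{N_J}^G\rho$.

\begin{definition}
Let $s\ge1$.
\begin{itemize}
\item Let $d(\rho)\le\infty$ be the supremum of the dimensions of the finite-dimensional quotients of $\Ind_{G_J}^{G_{J\sm\{j\}}}\rho$. It does not depend on $j\in J$. Call $\rho$ {\sl cuspidal} if $d(\rho)=0$.
\item A subset of the dual $\rho^\vee$ is {\sl thin} if it is contained in $\sum_{j\in J}\sum_{\lambda\in\Lambda}K^{(j)}\lambda$ for a finite $\Lambda\subset\rho^\vee$. Let $\Theta(\rho)$ be the union of the thin $G_J$-orbits in $(\rho^\vee)^{\Sy_J}$.
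\end{itemize}
\end{definition}

The first notion imitates Harish-Chandra's. We say that a simple finite-dimensional $N_J$-module $\rho$ {\sl occurs} if $M(\rho)$ has a simple submodule. For $s=0$ this is always so.

\begin{theorem}[Simple objects over any field]\label{A}
The assignment $(s,\rho)\mapsto\mathrm{socle}\,M(\rho)$ is a bijection from the isomorphism classes of pairs in which $\rho$ occurs onto the isomorphism classes of simple objects of $\Sm_K(G)$. Let $s\ge1$ and $\rho$ be simple.
\begin{enumerate}
\item $\rho$ occurs if and only if $\Theta(\rho)$ is thin.
\item $M(\rho)$ is simple if and only if $\rho$ is cuspidal. If $K_J\neq k$, which holds for all large $s$, then only cuspidal $\rho$ occur.
\item If $\rho$ occurs then $d(\rho)<\infty$. The converse holds for $s=1$.
\end{enumerate}
\end{theorem}

The integer $s$ is the {\sl level} of the simple object in the sense of \cite{R}. For general $K$, the converse in (3) fails already for $s=2$ (Example~\ref{counter}).

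\subsubsection{Fixed fields of algebraic groups}\label{setting}
Let $X$ be a geometrically integral variety of positive dimension over a field $k$. Let $H$ be a $k$-group scheme of finite type acting faithfully on $X$. It need not be smooth, connected or affine. Set
\[L:=k(X^\Psi)=\bigcup_Jk(X^J),\qquad K:=L^H.\]
The {\sl generic orbit} $O_s=O_J$ is the intersection of the dense $H$-stable open subsets of $X^J$. It is a homogeneous space of $H$ over the field $K_J$.

Let $\bar L$ be an algebraic closure of $L$, and $x_1,x_2,\ldots\in X(\bar L)$ be the generic points of distinct factors of $X^\Psi$. Denote by $H_s\subseteq H_{\bar L}$ the scheme-theoretic stabilizer of $(x_1,\dots,x_s)$, and set
\[Y_s:=H_{s-1}/H_s=H_{s-1}x_s\subseteq X_{\bar L}.\]
Call a level $s\ge1$ {\sl anti-affine} if $Y_s$ is dense in $X_{\bar L}$ and $\cO(Y_s)=\bar L$. For affine $H$, the second condition says that $H_s$ is an epimorphic subgroup of $H_{s-1}$, see \cite{Brion}. We write $\ind$ for induction of representations of algebraic groups.

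\begin{theorem}[Schur--Weyl duality for simple objects]\label{B}
Let $K=k(X^\Psi)^H$. Up to isomorphism, the simple objects of $\Sm_K(G)$ of level $s$ are in natural bijection with
\begin{enumerate}
\item the irreducible representations of $H$ over $k$, if $s=0$;
\item all irreducible $H\times\Sy_s$-equivariant vector bundles on $O_s$, if $s$ is anti-affine;
\item the irreducible $H\times\Sy_s$-equivariant vector bundles on $O_s$ whose fibre $E$ at $(x_1,\dots,x_s)$ satisfies $\ind_{H_s}^{H_{s-1}}E^\vee=0$, for all other $s$.
\end{enumerate}
For these fields and $s\ge1$, a simple $\rho$ occurs if and only if $d(\rho)<\infty$.
\end{theorem}

\begin{corollary}\label{C}
Every simple object has level at most $\dim H$. If $H$ is affine, then all simple objects are finite-dimensional if and only if the generic orbit $O_1$ is quasi-affine.
\end{corollary}

This explains why, among the fields $K_{\mathrm a},K_{\mathrm b},K_{\mathrm c},K_{\mathrm d}$ of \cite{R}, only the cross-ratio field $K_{\mathrm d}$ has infinite-dimensional simple objects. Example~\ref{PGL} lists the simple objects for $\PGL_n$ acting on $\mathbb P^{n-1}$. For $n=2$ it shows that the list in \cite{R} is complete.

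\subsubsection{Period extensions}
Following \cite[Definition 3.3]{R}, a smooth $G$-field extension $B|K$ is a {\sl period extension} if $B$ is a cogenerator of $\Sm_B(G)$ and $B^G=K^G$. In \cite{R} the first condition is achieved at the cost of the second. The finite-dimensional $G$-modules form a tannakian category $\Sm_K^{\mathrm{fd}}(G)$ over $k$.

\begin{theorem}[Period extensions]\label{D}
The field $K$ has a period extension if and only if $\Sm_K^{\mathrm{fd}}(G)$ has a fibre functor over $k$. This is always the case if $k$ is algebraically closed, and it can fail for $k=\mathbb R$.
\end{theorem}

\section{Supports, derivatives and the level}
\subsection{Known facts}\label{known}
We use the following elementary facts freely, see \cite[\S2]{R}.
\begin{itemize}
\item The sets $G_I\backslash G/G_J$ are finite. The groups $G_J$ have no proper open subgroups of finite index.
\item For a smooth $G$-set $V$, the assignment $A\mapsto V_A$ extends to a functor on all sets and injections. In particular, a bijection $\Psi\to A$ identifies $V$ with $V_A$. For infinite $A$, the functor $V\mapsto V_A$ is an equivalence $\Sm_K(G)\to\Sm_{K_A}(\Sy_A)$.
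\item ({\sl Descent}.) Let a group $\Gamma$ act on a field $B$. For each semilinear representation $V$, the map $B\otimes_{B^\Gamma}V^\Gamma\to V$ is injective. Each $\Gamma$-stable subspace of its image is spanned by invariant vectors. In particular, $K\otimes_{K_A}V_A\to V$ is injective for any $G$-module $V$ and $A\subseteq\Psi$.
\end{itemize}
All this applies also to $G_J$, which is the symmetric group of $\Psi\sm J$. We need four theorems of Rovinsky.
\begin{itemize}
\item[(R1)] The category $\Sm_K(G)$ is locally noetherian \cite[Theorem 3.18]{H90}.
\item[(R2)] The restriction of a finitely generated $G$-module to a suitable $G_I$ is a finite direct sum of permutation modules $K\langle\binom{\Psi\sm I}{t}\rangle$ \cite[Proposition 5.10]{R}.
\item[(R3)] For an infinite set $\Omega$, the $G$-field $B=K_{\Psi\sqcup\Omega}$ is a cogenerator of $\Sm_B(G)$ \cite[Proposition 5.27]{R}.
\item[(R4)] For any $k$ and $X$ as in \S\ref{setting}, the field $B=k(X^\Psi)$ is a cogenerator of $\Sm_B(G)$ \cite[Theorem 6.1]{Lur}.
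\end{itemize}
If the simple object $B$ is a cogenerator of $\Sm_B(G)$, then it is injective and all finite-dimensional objects are trivial.

\begin{lemma}\label{finite}
Let $V$ be a $G$-module and $I\subset\Psi$ be finite. Any $v\in V_I\cap KV_{\Psi\sm I}$ generates a finite-dimensional submodule.
\end{lemma}
\begin{proof}
The vector $v$ lies in the span $Z$ of finitely many vectors supported in a finite set $A$ disjoint from $I$. Choose $h_0,\dots,h_{\#I}\in G_I$ with the $h_iA$ pairwise disjoint. Then $v\in h_iZ$ for all $i$. For $g\in G$, the set $gI$ misses some $h_iA$. So $g$ agrees on $I$ with an element of $G_{h_iA}$, and this group preserves $h_iZ$. Hence $gv\in\sum_ih_iZ$.
\end{proof}

\subsection{Derivatives}
For a $G$-module $V$ and a finite $I\subset\Psi$, consider the $N_I$-module
\[\partial_IV:=V\Big/\sum_{j\in I}KV^{(j)}.\]
For $\#I=1$, this is the cokernel of the map to the shift used in \cite[\S3]{NS} and \cite[Proposition 5.23]{R}. The functor $\partial_{\{j\}}$ is the cokernel of the injective transformation of exact functors $K\otimes_{K^{(j)}}V^{(j)}\to V$, so it is exact. As $V\mapsto V^{(j)}$ is exact, $\partial_{I\cup\{j\}}=\partial_{\{j\}}\partial_I$ for $j\notin I$. Thus all $\partial_I$ are exact.

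We say that $V$ has {\sl level} $\le s$ if $\partial_IV=0$ for $\#I=s+1$. Finitely generated modules have finite level, which agrees with that of \cite{R} by (R2).

\begin{lemma}\label{der}
Let $J\subset\Psi$ be of order $s$.
\begin{enumerate}
\item If $U$ is $G_J$ or $N_J$, then $\Hom_G(V,\Ind_U^GW)=\Hom_U(\partial_JV,W)$.
\item If $V$ is finitely generated of level $\le s$, then $\partial_JV$ is finite-dimensional.
\item Let $\rho$ be a finite-dimensional $N_J$-module. Write $M(\rho)=\bigoplus_{\#J'=s}\rho_{J'}$, where $\rho_{gJ}=g\rho$. Then $\partial_IM(\rho)=\bigoplus_{J'\supseteq I}\rho_{J'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A $U$-map $f\colon V\to W$ is the same as a $G$-map $v\mapsto(gf(g^{-1}v))_g$ to $\prod_{g\in G/U}gW$. If $f$ kills $V^{(j)}$ for all $j\in J$, then the $g$-th component vanishes unless $gJ$ lies in the support of $v$. So the image is in the direct sum. Conversely, let $f(v)\ne0$ for some $v\in V^{(j)}$, $j\in J$. Moving $j$ while fixing $v$, we get infinitely many non-zero components.

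(2) The $G_J$-module $W=\partial_JV$ is finitely generated, because the sets of double cosets are finite. One has $W=KW^{(j)}$ for all $j\notin J$. Transporting this along bijections and iterating, we get $W=KW_{\Psi\sm I}$ for all finite $I\subset\Psi\sm J$. Now apply Lemma~\ref{finite} to $G_J$.

(3) A vector in $M(\rho)^{(j)}$ has no components with $j\in J'$, since the set of its components is finite. If $j\notin J'$, then $\rho_{J'}$ has a basis whose support omits $j$. Hence $KM(\rho)^{(j)}=\bigoplus_{J'\not\ni j}\rho_{J'}$.
\end{proof}

\section{The simple objects of $\Sm_K(G)$ for arbitrary $K$}
\subsection{Socles of induced modules}
\begin{proposition}\label{socle}
Let $\rho$ be a simple finite-dimensional $N_J$-module and $0\ne V\subseteq M(\rho)$. Then $\partial_JV=\rho$, and $M(\rho)/V$ has level $<s$. Any simple submodule of $M(\rho)$ lies in $V$. Every simple $G$-module embeds into $M(\rho)$ for a unique pair $(s,\rho)$.
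\end{proposition}
\begin{proof}
By Lemma~\ref{der}(1), the inclusion $\partial_JV\subseteq\partial_JM(\rho)=\rho$ is non-zero, so it is an equality. By exactness, $\partial_J(M(\rho)/V)=0$, and no two non-zero submodules have zero intersection.

Let $S$ be simple of level $s$. Then $\partial_JS$ is non-zero and finite-dimensional. A simple quotient $\rho$ of it gives an embedding $S\to M(\rho)$. Any such embedding forces $s$ to be the level of $S$ and $\rho\cong\partial_JS$.
\end{proof}

This proves the first assertion of Theorem~\ref{A}. In the rest of this section, $s\ge1$ and $\rho$ is simple.

\begin{lemma}\label{recursion}
Suppose that, for each submodule $V\subseteq M(\rho)$ and each $T\subsetneq J$, the finite-dimensional quotients of the $G_T$-module $\partial_TV$ have bounded dimension. Then $\rho$ occurs.
\end{lemma}
\begin{proof}
Suppose not. For $V\ne0$, let $t(V)$ be the maximal level of $V/V'$, where $0\ne V'\subsetneq V$. Then $0\le t(V)<s$. Choose $V$ with minimal $t(V)$, and $T\subset J$ of order $t(V)$. By (R1) and Lemma~\ref{der}(2), all $\partial_T(V/V')$ are finite-dimensional. Choose $V'\ne0$ making the dimension maximal. Then $\partial_T(V'/V'')=0$ for all $0\ne V''\subseteq V'$. So $t(V')<t(V)$, a contradiction.
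\end{proof}

\subsection{Cuspidal modules}
Fix $j\in J$ and set $T:=J\sm\{j\}$. Let $\Phi(\rho)$ be the sum of the finite-dimensional $G_J$-stable $K^{(j)}$-subspaces of $\rho^\vee$. Denote by $\mathbf 1_s$ the $N_J$-module $K$.

\begin{lemma}\label{Phi}
One has $d(\rho)=\dim_{K^{(j)}}\Phi(\rho)$. If $d(\mathbf 1_s)=\infty$, then $d(\rho)$ is $0$ or $\infty$. If $K_J\ne k$, then $d(\mathbf 1_s)=\infty$.
\end{lemma}
\begin{proof}
The functor $\tau\mapsto\tau^{(j)}$ is an equivalence $\Sm_K(G_T)\to\Sm_{K^{(j)}}(G_J)$, and $\tau=K\otimes_{K^{(j)}}\tau^{(j)}$ for finite-dimensional $\tau$. For such $\tau$, transposition identifies $G_J$-maps $f\colon\rho\to\tau$ with $K^{(j)}\langle G_J\rangle$-maps $(\tau^\vee)^{(j)}\to\rho^\vee$. The kernel of the transpose is $\sigma^{(j)}$, where $\sigma$ is the largest $G_T$-submodule of $\tau^\vee$ annihilating $f(\rho)$. So the transpose is injective exactly when $f(\rho)$ generates $\tau$. This gives the formula.

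Next, $\Phi(\mathbf 1_s)$ is a subring of $K$ containing $K^{(j)}$ and $K_J$, and $\Phi(\rho)$ is a torsion-free module over it. This gives the second assertion. If $K_J\ne k$, then some $a\in K_J$ has $j$ in its support. The $G_I$-orbit of $a$ is infinite whenever $j\notin I$, so $a$ is transcendental over $K^{(j)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2),(3)]
Set $M=M(\rho)$, so that $\partial_TM=\Ind_{G_J}^{G_T}\rho$. A finite-dimensional quotient $\tau$ of $\partial_TM$ gives a map $M\to\Ind_{G_T}^G\tau$ whose target has level $<s$. This map kills any simple submodule $S\subseteq M$. Hence, if $S$ exists,
\[d(\rho)\le\dim\partial_T(M/S)<\infty.\]
In particular, $d(\rho)=0$ if $M$ is simple.

Suppose that $M$ is not simple. It then has a non-zero quotient $Q$ of level $t<s$. For $T'\subseteq T$ of order $t$, the $G_{T'}$-module $\partial_{T'}Q$ is non-zero, finite-dimensional and generated by the image of $\rho$. Restricting it to $G_T$, we see that $d(\rho)>0$.

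If $s=1$, then the quotients of $M$ by non-zero submodules are finite-dimensional. When $d(\rho)<\infty$, there is a non-zero submodule of maximal codimension, and it is simple. The assertion on $K_J\ne k$ follows from Lemma~\ref{Phi}.
\end{proof}

\subsection{Thin sets}
\begin{proof}[Proof of Theorem~\ref{A}(1)]
Let $\Omega$ be a copy of $\Psi\sm J$, and $B:=K_{\Psi\sqcup\Omega}$. The group $\Sy_\Omega$ acts on $B$, commutes with $G$, and has fixed field $K$. Set $M=M(\rho)$ and
\[D:=(B\otimes_K\rho^\vee)^{G_J}=(\rho^\vee)_{J\sqcup\Omega}.\]
The bijection $\Psi\to J\sqcup\Omega$ identifies $\rho^\vee$ with $D$, the group $G_J$ with $\Sy_\Omega$, and the field $K^{(j)}$ with $B^{G_{J\sm\{j\}}}$. We regard thin sets and $\Theta(\rho)$ as subsets of $D$. By Frobenius reciprocity, $D^{\Sy_J}$ is the space of $B\langle G\rangle$-maps $B\otimes_KM\to B$. For $V\subseteq M$, let $V^\perp\subseteq D^{\Sy_J}$ consist of the maps killing $V$.

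{\sl Step 1: a thin set $Z\subseteq D^{\Sy_J}$ has a non-zero common kernel in $B\otimes_KM$.} Let $\Lambda$ be as in the definition. Choose disjoint sets $A_j\subset\Psi$, $j\in J$, of order $n>s\cdot\#\Lambda$. For $a\in\prod_jA_j$, choose $g_a\in G$ sending each $j$ to $a_j$. On the vectors $v=(v_a)\in\bigoplus_aB\otimes_Kg_a\rho$, impose the equations
\[\sum_{a_j\in A_j}\langle g_a\lambda,v_a\rangle=0,\]
one for each $\lambda\in\Lambda$, each $j\in J$ and each choice of $(a_i)_{i\ne j}$. There are $sn^{s-1}\#\Lambda<n^s$ equations, so there is a solution $v\ne0$. Any $\varphi\in Z$ has the form $\sum b_{j,\lambda}\lambda$ with $b_{j,\lambda}$ fixed by $G_{J\sm\{j\}}$. Since $g_a(b_{j,\lambda})$ does not depend on $a_j$,
\[\varphi(v)=\sum_{j,\lambda}\sum_ag_a(b_{j,\lambda})\langle g_a\lambda,v_a\rangle=0.\]

If $Z$ is moreover $\Sy_\Omega$-stable, then by descent its common kernel is $B\otimes_KV$ for a non-zero submodule $V\subseteq M$.

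{\sl Step 2: $V^\perp$ is thin for each non-zero submodule $V\subseteq M$.} The quotient $Q=M/V$ has level $<s$. By (R2), there is a finite $I\subset\Omega$ such that $Q_{\Psi\sqcup I}$, as a representation of $G$, is a finite direct sum of modules $K_{\Psi\sqcup I}\langle\binom{\Psi}{t_i}\rangle$ with $t_i<s$. It contains $K_{\Psi\sqcup I}\otimes_KQ$. Hence $B\otimes_KQ$ embeds into $P:=\bigoplus_iB\langle\binom{\Psi}{t_i}\rangle$.

The image of $\rho$ in $P$ involves a finite $G_J$-stable set of basis vectors $[C]_i$, so it involves only those with $C\subsetneq J$. The corresponding coordinates are elements $\lambda_{i,C}\in D$. By (R3), each $\varphi\in V^\perp$ extends to a morphism $\psi\colon P\to B$. Then $\varphi=\sum\psi([C]_i)\lambda_{i,C}$, and $\psi([C]_i)$ is fixed by $G_C$. So $V^\perp$ is thin.

{\sl Step 3.} Suppose that $M$ has a simple submodule $S$. By Step 1, each thin orbit kills a non-zero submodule of $M$, which contains $S$. So $\Theta(\rho)\subseteq S^\perp$, which is thin by Step 2.

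Conversely, let $\Theta(\rho)$ be thin. By Step 1 it kills a submodule $S\ne0$ of $M$. For any submodule $V\ne0$, the set $V^\perp$ is thin and $\Sy_\Omega$-stable. So it lies in $\Theta(\rho)$ and kills $S$. As $B$ is a cogenerator, $S\subseteq V$. Thus $S$ is simple.
\end{proof}

\section{Existence of period extensions}
\subsection{Mild extensions}
Call a smooth $G$-field extension $K'|K$ {\sl mild} if $K'^G=K^G$ and
\begin{itemize}
\item[$(*)$] every non-zero object of $\Sm_{K'}^{\mathrm{fd}}(G)$ contains a non-zero $G$-stable $K$-subspace of finite dimension over $K$.
\end{itemize}
Mild extensions are closed under composition. They are also closed under directed unions, because by (R1) a finitely generated module over the union is defined over one of its terms.

\begin{lemma}\label{fintype}
Let $R$ be a domain with a smooth $G$-action, generated as a $K$-algebra by a finite-dimensional submodule. Then its fraction field $K'$ satisfies $(*)$.
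\end{lemma}
\begin{proof}
Let $0\ne x\in\tau\in\Sm^{\mathrm{fd}}_{K'}(G)$. Choose a finite $I$ containing the supports of $x$ and of a basis of the generating submodule, and set $A=\Psi\sm I$. Then $R=KR_I=KR_A$ and $\tau=K'\tau_A$. So $K\tau_A$ is an $R$-submodule spanning $\tau$, and the ideal $\{r\in R\mid rx\in K\tau_A\}$ is non-zero. It is $G_I$-stable, so by descent it contains a non-zero $r\in R_I$. Apply Lemma~\ref{finite} to $rx$.
\end{proof}

For an inclusion of $G$-modules $K\subseteq E$, let $K[E]$ be the quotient of $\mathrm{Sym}_KE$ that identifies $1\in E$ with the unit. It is a polynomial ring in a lift of a basis of $E/K$, and $G$ preserves the degree. Let $K(E)$ be its fraction field.

\begin{lemma}\label{poly}
Suppose that $E/K$ has no non-zero finite-dimensional submodules. Then each finite-dimensional $G$-stable $K$-subspace of $K(E)$ lies in $K$, and $K(E)|K$ is mild.
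\end{lemma}
\begin{proof}
Set $R=K[E]$ and $K'=K(E)$. We may assume that $E\ne K$. Let $\sigma\subset R$ be a finite-dimensional submodule. The least subspace $E'\supseteq K$ of $E$ with $\sigma\subset K[E']$ is finite-dimensional and $G$-stable, so $E'=K$. In particular, $0$ and $R$ are the only $G$-stable principal ideals. For a finite-dimensional submodule $\sigma\subset K'$, the ideal $\{r\mid r\sigma\subset R\}$ is non-zero, principal and stable. So $\sigma\subset R$, and then $\sigma\subseteq K$. In particular, $K'^G=K^G$.

To prove $(*)$, take $0\neq\tau\in\Sm^{\mathrm{fd}}_{K'}(G)$. We construct a stable $R$-lattice in $\tau$ and take its elements of least degree.

Let $v$ run over the valuations of $K'$ given by the irreducible polynomials. They form a smooth $G$-set, and the support $I_v$ of $v$ is non-empty. If $a\ne0$ is supported off $I_v$, then $v(a)=0$, since otherwise infinitely many translates of $v$ would be non-zero on $a$. Hence $\Lambda_v:=\cO_v\tau_{\Psi\sm I_v}$ is an $\cO_v$-lattice, spanned by any basis of $\tau$ supported off $I_v$. Clearly $g\Lambda_v=\Lambda_{gv}$.

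Choose bases $e,e'$ of $\tau$ supported in disjoint finite sets $A,A'$. Let $\Sigma$ be the finite set of $v$ with $\cO_ve\ne\cO_ve'$. Suppose that $\Lambda_v\ne\cO_ve$. For each $h\in G_A$ with $hI_v\cap A'=\varnothing$, we have $\cO_{hv}e'=\Lambda_{hv}\ne\cO_{hv}e$, so $hv\in\Sigma$. Since $\Sigma$ is finite, this forces $I_v\subseteq A$. Then $v\in\Sigma$ and $\Lambda_v=\cO_ve'$. It follows that the $G$-stable module $\Lambda:=\bigcap_v\Lambda_v$ satisfies $fRe\subseteq\Lambda\subseteq f^{-1}Re$ for some $0\ne f\in R$.

Let $\cO_\infty$ be the discrete valuation ring of the elements of $K'$ of degree $\le0$. The degrees of the coordinates of $ge$ in the basis $e$ depend only on $G_AgG_A$, so they are bounded. Hence $\sum_g\cO_\infty ge$ is a stable $\cO_\infty$-lattice. Let $e''$ be a basis of it. The maximal degree $\deg x$ of the coordinates of $x\in\tau$ in $e''$ is $G$-invariant, and it is bounded below on $\Lambda\sm\{0\}$. The elements of $\Lambda$ of least degree form, together with $0$, a non-zero $G$-stable $K$-subspace $\sigma$.

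Choose a finite set $z$ of variables such that $f$ and the transition matrices between $e,e',e''$ are defined over $K(z)$. Write $x\in\Lambda$ as $\sum_\mu\mu x_\mu$, where the $\mu$ are monomials in the other variables and $x_\mu\in f^{-1}K[z]e$. By Gauss's lemma all $x_\mu$ lie in $\Lambda$, and $\deg x=\max_\mu(\deg\mu+\deg x_\mu)$. So $\sigma$ consists of elements of $f^{-1}K[z]e$ of bounded degree, and it is finite-dimensional.
\end{proof}

\begin{example}[$d(\rho)<\infty$ is not sufficient]\label{counter}
Let $W$ be the kernel of the map $k\langle\binom\Psi2\rangle\to k\langle\Psi\rangle$, $[\{u,v\}]\mapsto[u]+[v]$. Let $K$ be the fraction field of $\mathrm{Sym}_k(W^{\oplus\mathbb N})$, and $\rho=\mathbf 1_2$. The copies of $W$ in $K$ give infinitely many maps $K\otimes_kW\to K$. They have no common kernel, since a square matrix with algebraically independent entries is invertible. A simple submodule of $M(\rho)=K\langle\binom\Psi2\rangle$ would have level $2$ and lie in $K\otimes_kW$. Hence $\rho$ does not occur.

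On the other hand, fix $j\in J$. The coefficients of the pairs $\{j,u\}$, $u\notin J$, embed $W/W^{(j)}$ into $k\langle\Psi\sm J\rangle$. So the $G_J$-field extension $K|K^{(j)}$ is of the type in Lemma~\ref{poly}, with $E/K^{(j)}=K^{(j)}\otimes_k(W/W^{(j)})^{\oplus\mathbb N}$. Therefore $\Phi(\rho)=K^{(j)}$ and $d(\rho)=1$.
\end{example}

\subsection{Proof of Theorem~\ref{D}}
If $B|K$ is a period extension, then $B\otimes_K\tau$ is trivial for all finite-dimensional $\tau$. So $\tau\mapsto(B\otimes_K\tau)^G$ is a fibre functor over $k$.

Conversely, suppose that a fibre functor exists. Call a $G$-field {\sl unipotent} if each non-zero finite-dimensional module over it has a non-zero invariant vector. A mild extension of a unipotent field is unipotent.

{\sl Step 1: $K$ has a unipotent mild extension.} We use the Picard--Vessiot ring, as in \cite[\S9]{Del}. The fibre functor identifies $\Sm_K^{\mathrm{fd}}(G)$ with the category of representations of an affine $k$-group scheme $\Pi$. Let $\Pi_i$ run over the algebraic quotients of $\Pi$. The regular representation $\cO(\Pi)=\bigcup\cO(\Pi_i)$ corresponds to a $K$-algebra $R=\bigcup R_i$ with a smooth $G$-action. Each $R_i$ is generated by a finite-dimensional submodule, has invariants $k$, and has no stable ideals besides $0$ and $R_i$. For each finite-dimensional $\sigma$, the $R$-module $R\otimes_K\sigma$ is spanned by invariants.

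The minimal primes of $R_i$ form a finite smooth $G$-set, so they are stable. Thus $R_i$ is a domain. An invariant element of its fraction field has a stable ideal of denominators, so it lies in $R_i^G=k$. By Lemma~\ref{fintype}, the fraction field $P$ of $R$ is mild over $K$. By $(*)$, any non-zero $\tau\in\Sm_P^{\mathrm{fd}}(G)$ receives a non-zero map from some $P\otimes_K\sigma$, which is trivial. So $P$ is unipotent.

{\sl Step 2: a unipotent $K$ has a mild extension over which all finite-dimensional modules are trivial.} Let $E$ be an extension of $K$ by $K$. Then $K[E]=K[t]$, and $G$ acts on $t$ by translations. If there is no invariant monic polynomial of positive degree, set $K'=K(t)$. Writing an invariant function in lowest terms, we see that $K'^G=k$.

Otherwise, let $f$ be such a polynomial of least degree. Its monic irreducible factors have finite orbits, hence are invariant, so $f$ is irreducible. Set $K'=K[t]/(f)$. An invariant element of $K'$ is represented by an invariant polynomial of degree $<\deg f$. Its leading coefficient is invariant, so it is constant by the choice of $f$. Again $K'^G=k$.

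In both cases $K'|K$ is mild by Lemma~\ref{fintype}, and the map $E\to K'$ splits $K'\otimes_KE$. Treat all $E$ in turn by transfinite induction, and repeat the whole process countably many times. We get a mild extension over which the unit object has no non-split self-extensions. This field is unipotent, so it has the required property.

{\sl Step 3: suppose that all finite-dimensional modules over $K$ are trivial, and let $0\ne v\in V\in\Sm_K(G)$. Then there are a mild $K'|K$ and a morphism $V\to K'$ not killing $v$.} Divide $V$ by a maximal submodule not containing $v$. Then $v$ generates a simple submodule $S$ that lies in all non-zero submodules. If $\dim S=\infty$, apply Lemma~\ref{poly} to $E=K\oplus V$. Otherwise $S\cong K$, and by semisimplicity $S$ is the only non-zero finite-dimensional submodule of $V$. Then apply Lemma~\ref{poly} to $E=V$.

{\sl Step 4.} Start with the field of Step 1, and alternate Steps 2 and 3 transfinitely. We obtain mild extensions $B_0\subseteq B_1\subseteq\cdots$ of $K$ such that the maps to $B_{n+1}$ separate the points of each finitely generated module over $B_n$. Let $B=\bigcup B_n$, so $B^G=k$. By (R1), a finitely generated module over $B$ with a chosen vector is defined over some $B_n$. So the maps to $B$ separate its points. In particular, every embedding of $B$ into a finitely generated module splits. By Baer's criterion $B$ is injective. It follows that $B$ is a cogenerator.

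Finally, a tannakian category over an algebraically closed field is neutral, by a theorem of Deligne, see \cite[\S6.4]{Cou}. The next example completes the proof.\qed

\begin{example}[A field with no period extension]
Let $\iota$ be the antilinear automorphism of $\mathbb C(x_u,y_u\mid u\in\Psi)$ with $x_u\mapsto y_u$ and $y_u\mapsto-x_u$. Let $K$ be the field of $\iota$-invariant homogeneous functions of degree $0$, so $k=\mathbb R$. The homogeneous functions of degree $1$ form a two-dimensional $G$-module over $K$. Its endomorphisms $\sqrt{-1}$ and $\iota$ anticommute and have square $-1$. A fibre functor over $\mathbb R$ would make the quaternions act on a real plane, which is impossible.
\end{example}

\section{Homogeneous spaces with only constant functions}
This section is auxiliary, and its ground field $k$ is algebraically closed of any characteristic. Finiteness of induction from epimorphic subgroups was studied, under additional hypotheses, in \cite{BB,BBK}. We need it without them. The use of instability to control tensors goes back to Bogomolov \cite{Bog} and to Ramanan and Ramanathan \cite{RR}.

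\begin{lemma}\label{Kempf}
Let $V$ be a finite-dimensional representation of a smooth group $A$, and $Z$ be a homogeneous polynomial representation of $\GL(V)$ of degree $D$. Suppose that $A$ acts on some $0\ne z\in Z$ by a character $\chi$. Then there are $A$-submodules $V_i\subseteq V$ and rational $q_i\ge0$ with $\sum q_i\dim V_i=D$ and $\chi=\sum q_i\det V_i$ in $\Hom(A,\Gm)\otimes\mathbb Q$.
\end{lemma}
\begin{proof}
We may assume that $D>0$, so that $z$ is unstable. Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ be an optimal destabilizing cocharacter for the standard norm. By \cite[\S3]{Kem}, its parabolic subgroup $P$ depends only on the line $kz$, so it contains the image of $A$. The vector $\lambda$ is a positive multiple of the point nearest to $0$ in the convex hull of the weights of $z$. Hence $\lambda_n\ge0$.

Let $\bar z\in Z_{\ge a}/Z_{>a}$ be the leading term of $z$ for the filtration by $\lambda$-weights. By \cite[Proposition 1.12]{RR}, it is semistable for the Levi quotient of $P$, with the linearization twisted by a character dual to $\lambda$. That is, there is a homogeneous polynomial $f$ of degree $m>0$ with $f(\bar z)\ne0$ and $f(pw)=\beta(p)f(w)$, where the character $\beta$ of $P$ is a positive multiple of $(\lambda_1,\dots,\lambda_n)$. So $m\chi=\beta|_A$. The character $\beta$ is a non-negative combination of the determinants of the members of the flag of $P$. Its degree on scalar matrices is $mD$.
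\end{proof}

\begin{proposition}\label{sections}
Let $Y=H/A$ be a homogeneous space of a smooth connected algebraic group, and $\cO(Y)=k$. Then every homogeneous vector bundle on $Y$ has a finite-dimensional space of sections. If $H$ is affine, so does every torsion-free coherent sheaf.
\end{proposition}
\begin{proof}
{\sl Reductions.} Let $\bar H=H/H_{\mathrm{ant}}$ be the affinization of $H$, so that $\cO(H)=\cO(\bar H)$ (see \cite{Brion}), and let $\bar A$ be the image of $A$. Then $\ind_A^HE=\ind_{\bar A}^{\bar H}E^{A\cap H_{\mathrm{ant}}}$, so we may assume that $H$ is affine. Then $Y$ has an ample homogeneous line bundle, and any torsion-free coherent sheaf embeds into a finite sum of its powers. So it suffices to treat a homogeneous line bundle $\cL$. We may replace $Y$ by an integral finite flat homogeneous cover, since its functions are integral over $\cO(Y)$. In particular, we may assume that $A$ is smooth and connected.

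Let $\mathfrak n\subseteq\mathfrak h=\mathrm{Lie}\,H$ be the span of the $H$-conjugates of $\mathfrak a=\mathrm{Lie}\,A$. We can arrange that $\mathfrak n=\mathfrak h$. Indeed, the quotient of $H$ by the normal closure of $A$ is affine and has only constant functions. So some map
\[\mu\colon A^r\to H,\qquad(a_i)\mapsto\prod h_ia_ih_i^{-1},\]
is dominant. In characteristic $0$ it is generically smooth, which gives $\mathfrak n=\mathfrak h$.

In characteristic $p$, consider the purely inseparable isogenies $\widetilde H\to H$ of smooth groups to which the inclusion of $A$ lifts as a homomorphism. The map $\mu$ lifts as well, so $k(\widetilde H)$ lies in the algebraic closure of $k(H)$ in $k(A^r)$. Hence their degrees are bounded. Replace $H$ by such an $\widetilde H$ of maximal degree. By Jacobson's formula $\mathfrak n$ is a $p$-ideal, so it is the Lie algebra of a normal subgroup $N$ of height $\le1$. This subgroup contains the Frobenius kernel of $A$. So the inclusion $A^{(p)}\subseteq H^{(p)}$ lifts to the isogeny $H/N\to H^{(p)}$, which has degree $p^{\dim\mathfrak h/\mathfrak n}$. As $k$ is perfect, maximality gives $\mathfrak n=\mathfrak h$.

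{\sl A degree function.} Let $V=(\mathfrak h/\mathfrak a)^\vee$ be the cotangent space at the base point $y$. For a character $\chi$ of $A$, let $[\chi]\in\mathrm{Pic}(Y)\otimes\mathbb Q$ be the class of the homogeneous line bundle with fibre $\chi$. Let $0\ne V'\subseteq V$ be an $A$-submodule. The kernel of $\mathfrak h\to V'^\vee$ is proper and contains $\mathfrak a$, so it is not $H$-stable. It therefore defines a non-constant map from $Y$ to a Grassmannian. So $-[\det V']$ is the class of a non-zero effective divisor.

By the Jordan--H\"older theorem there are finitely many such classes. No non-trivial non-negative combination of them vanishes, because $\cO(Y)=k$. Hence there is a linear form $\delta$ on $\mathrm{Pic}(Y)\otimes\mathbb Q$ such that $\delta[\det V']\le-\dim V'$ for all $V'$.

{\sl The bound.} Let $W\subseteq\Gamma(Y,\cL)$ be an $H$-submodule of finite dimension $n>0$. Filter it by the order of vanishing at $y$. The $m$-th graded piece, of dimension $n_m$ say, embeds into $\cL_y\otimes\mathrm{Sym}^mV$. So $\det W\otimes\cL_y^{-n}$ is an $A$-stable line in $\bigotimes_m\bigwedge^{n_m}\mathrm{Sym}^mV$. As $[\det W]=0$, Lemma~\ref{Kempf} gives
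\[\sum_mmn_m\le n\,\delta(\cL).\]
Thus the terms with $m\le2\delta(\cL)$ contribute at least half of $n=\sum n_m$. So $n\le2\sum_{m\le2\delta(\cL)}\dim\mathrm{Sym}^mV$, a bound independent of $W$.
\end{proof}

\section{Representations over fixed fields of algebraic groups}
We return to the setting of \S\ref{setting}. A dense open substack of $[X^I/H]$ is a gerbe over a variety with function field $K_I$ \cite[Tag 06RC]{Stacks}; for smooth $H$ this is a form of Rosenlicht's theorem. This is why $O_I$ is a homogeneous space over $K_I$. In particular, $K_J=k$ if and only if $O_J$ is open in $X^J$.

Since $H_{t-1}x_s\supseteq H_{s-1}x_s$ for $t\le s$, the sequence $\dim Y_s$ is non-increasing. It follows that $Y_s$ is dense in $X_{\bar L}$ if and only if $K_J=k$.

\subsection{Finite-dimensional modules as equivariant bundles}
For an $H$-equivariant vector bundle $\cE$ on $O_J$ with generic fibre $\cE_\eta$, set $\rho(\cE):=(L\otimes_{L_J}\cE_\eta)^H$. This is the space of invariant rational sections of the pull-backs of $\cE$ to the varieties $X^I$, $I\supseteq J$.

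\begin{proposition}\label{dict}
One has $L\otimes_K\rho(\cE)=L\otimes_{L_J}\cE_\eta$. The functor $\cE\mapsto\rho(\cE)$ is a tensor equivalence from the $H$-equivariant vector bundles on $O_J$ to the finite-dimensional $G_J$-modules. Pull-back corresponds to restriction, and $H\times\Sy_J$-equivariant bundles correspond to $N_J$-modules.
\end{proposition}
\begin{proof}
Among the stabilizers in $H_L$ of the generic points of the $X^I$ there is a least one. It is $G$-stable, so by descent it is defined over $k$. It fixes the generic point of $X$, so it is trivial by faithfulness. Thus $O_I$ is an $H$-torsor over $K_I$ for large $I$, and descent along it gives the first formula. So $\rho$ is an exact tensor functor. It is fully faithful, since $\rho(\cE)^{G_J}=\cE_\eta^H=\Gamma(O_J,\cE)^H$.

Let $\sigma$ be a $G_J$-module of finite dimension $r$. Choose a basis $e$ of it supported in $J\sqcup A$, with $A$ finite. By (R4) over the field $L_J$, the module $L\otimes_K\sigma$ has a $G_J$-invariant basis $f$. Write $e=fP$, where $P=P(x,a)$ is a rational map from $X^J\times X^A$ to $\GL_r$. Move $A$ to a disjoint set by an element of $G_J$. The transition matrix $P(x,a)^{-1}P(x,a')$ has entries in $K$, so it is $H$-invariant. Equivalently,
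\[c(h,x):=P(hx,ha)P(x,a)^{-1}\]
does not depend on $a$.

Let $U\subseteq X^J\times X^A$ be the domain of $P$, and $U_0\subseteq X^J$ be its open image. As $X^A$ is geometrically irreducible, the scheme of triples $(h,x,a)$ with $(x,a),(hx,ha)\in U$ is faithfully flat over the groupoid $\{(h,x)\mid x,hx\in U_0\}$. So $c$ descends to a morphism from this groupoid to $\GL_r$, and $c(h'h,x)=c(h',hx)c(h,x)$. By flat descent, $c$ defines an equivariant bundle $\cE$ on the open set $HU_0$, trivialized over $U_0$. The columns of $P$ are invariant sections of it, so $\rho(\cE)\cong\sigma$.

The assertion on pull-back is clear, and the one on $\Sy_J$ follows from full faithfulness.
\end{proof}

\begin{lemma}\label{formula}
Let $s\ge1$, $T=J\sm\{j\}$, and $E$ be the fibre of an $H\times\Sy_J$-equivariant bundle $\cE$ at $(x_1,\dots,x_s)$. Then, with $\infty\cdot0=0$,
\[d(\rho(\cE))=[K_J:K_T]\cdot\dim\ind_{H_s}^{H_{s-1}}E^\vee.\]
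\end{lemma}
\begin{proof}
Let $p\colon O_J\to O_T$ be the projection, and $\cF$ be an equivariant bundle on $O_T$. The $G_J$-maps $\rho(\cE)\to\rho(\cF)$ correspond to the equivariant maps $\cE\to p^*\cF$, and so to the equivariant maps $\cF^\vee\to p_*\cE^\vee$. The image of $\rho(\cE)$ generates $\rho(\cF)$ exactly when the last map is injective. An equivariant quasi-coherent sheaf on a homogeneous space is a union of equivariant vector bundles. Hence $d(\rho(\cE))$ is the rank of $p_*\cE^\vee$.

Now $p$ is the composition $O_J\to O_T\otimes_{K_T}K_J\to O_T$. After the base change $K_J\to\bar L$, the first map becomes $H_{\bar L}/H_s\to H_{\bar L}/H_{s-1}$. Direct image under the second map multiplies ranks by $[K_J:K_T]$.
\end{proof}

\subsection{Anti-affine levels}
\begin{proposition}\label{all}
If $s$ is anti-affine, then every simple finite-dimensional $N_J$-module $\rho=\rho(\cE)$ occurs.
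\end{proposition}
\begin{proof}
Let $H'$ be the reduced neutral component of $H_{\bar L}$. For $t\le s$, the orbit $O_t$ is open in $X^t$, and $H'$ is transitive on the irreducible variety $(O_t)_{\bar L}$. In particular, $O_t$ is smooth. The variety $Y:=Y_1=(O_1)_{\bar L}$ contains $Y_s$ as an open subset, so $\cO(Y)=\bar L$.

If $s=1$, then $d(\rho)<\infty$ by Proposition~\ref{sections} and Lemma~\ref{formula}, and Theorem~\ref{A}(3) applies. Let $s\ge2$.

{\sl Step 1: $H'$ is affine, and $O_1^s\sm O_s$ has codimension $\ge2$.} The stabilizers of $x_1$ and $x_2$ in $H'$ are affine, since each acts faithfully on a space of jets. Their product is dense in $H'$, since $H'$ has a dense orbit in $Y^2$. So $H'$ has no non-trivial abelian variety as a quotient, and it is affine by Chevalley's theorem.

Suppose that $Y\sm Y_s$ contains a prime divisor $D$. Choose $h\in H'(\bar L)$ with $hD\ne D$. Some $\cO(mD)$ with $m>0$ is $H'$-linearizable \cite[Corollary 1.6]{GIT}, so $m(hD-D)$ is the divisor of a function. This function is non-constant and regular on $Y_s$, a contradiction. Hence, for each $t\le s$, the fibres of $O_t\to O_{t-1}$ have complement of codimension $\ge2$ in $O_1$. The claim follows by induction on $t$.

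We now check the hypothesis of Lemma~\ref{recursion}. Fix $V\subseteq M=M(\rho)$ and $T\subsetneq J$. By (R1), the $G_T$-module $\partial_TV\subseteq\partial_TM$ has finitely many generators $v_i$. Choose a finite $I\supseteq J$ containing their supports. Let $W\subseteq O_1^I$ be the open set of points that project into $O_{J'}$ for all $J'\in\binom Is$. By Step 1, its complement has codimension $\ge2$.

Let $\cE_{J'}$ be the copy of $\cE$ on $O_{J'}$; we use the same notation for bundles and for their pull-backs. The $v_i$ are invariant rational sections of $\bigoplus_{T\subset J'\subseteq I}\cE_{J'}$ on $W$. Let $\cV$ be the saturated subsheaf that they span generically.

Let $\pi\colon\partial_TV\to\rho(\cF)$ be any finite-dimensional quotient, where $\cF$ is an equivariant bundle on $O_T$. It induces an equivariant rational map $\bar\pi\colon\cV\dashrightarrow\cF$ on $W$, with $v_i\mapsto\pi(v_i)$.

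{\sl Step 2: $\bar\pi$ is regular.} By (R4), the trivial module $L\otimes_K\rho(\cF)$ is injective in $\Sm_L(G_T)$. So $L\otimes\pi$ extends to $L\otimes_K\partial_TM$. The restriction of this extension to $L\otimes_K\rho_{J'}$ commutes with $G_{J'}$, so it comes from a rational map $\cE_{J'}\dashrightarrow\cF$ on $O_{J'}$. Hence each prime polar divisor of $\bar\pi$ on $W_{\bar L}$ fails to dominate some $(O_{J'})_{\bar L}$. But such a divisor is $H'$-stable, and $H'$ is transitive on $(O_{J'})_{\bar L}$. So there are no polar divisors. As $W$ is smooth, $\bar\pi$ is regular.

{\sl Step 3.} Let $W_\eta$ be the generic fibre of $W\to O_T$. Composition with $\bar\pi$ is an $L_T$-linear map
\[\cF_\eta^\vee\to\Hom(\cV|_{W_\eta},\cO_{W_\eta}).\]
It is injective. Indeed, an element of its kernel is a $G_T$-equivariant map $\rho(\cF)\to L$ killing the generators $\pi(v_i)$.

Over $\bar L$, the scheme $W_\eta$ is an open subset of $Y^{I\sm T}$ with complement of codimension $\ge2$. Extend $\cV$ from it to a coherent sheaf on $Y^{I\sm T}$. The target above becomes the space of sections of the dual sheaf. It is finite-dimensional by Proposition~\ref{sections}, applied to a power of $H'$. It does not depend on $\pi$, so $\dim\rho(\cF)$ is bounded.
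\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Propositions~\ref{socle} and~\ref{dict}, we have to decide which $\rho(\cE)$ occur. The bijection is then $\cE\mapsto\mathrm{socle}\,M(\rho(\cE))$. For $s=0$ all of them occur, and $O_0=\mathrm{Spec}\,k$. For anti-affine $s$, all of them occur by Proposition~\ref{all}, and so all have $d(\rho)<\infty$.

For any other $s$, either $K_J\ne k$, or $Y_s$ is an integral variety with a non-constant function. In both cases $d(\mathbf 1_s)=\infty$, by Lemmas~\ref{Phi} and~\ref{formula}. So $d(\rho)$ is $0$ or $\infty$. By Theorem~\ref{A}, $\rho$ occurs exactly when $d(\rho)=0$. By Lemma~\ref{formula}, this means that $\ind_{H_s}^{H_{s-1}}E^\vee=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
If $Y_s$ is quasi-affine, then $s$ is not anti-affine, and every non-zero vector bundle on $Y_s$ has a non-zero section. So there are no simple objects of level $s$. This applies when $\dim Y_s=0$, in particular when $s>\dim H$, since $s\dim Y_s\le\sum_{t\le s}\dim Y_t\le\dim H$. It also applies to all $s\ge1$ when $O_1$ is quasi-affine, since $Y_s$ is a subscheme of $H_{\bar L}x_s$.

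Suppose that $H$ is affine and $O_1$ is not quasi-affine. Over a finite extension of $k(X)^H$, the space $O_1$ has a point, and hence an equivariant immersion into a projective space. If $\cO(-1)$ had a non-zero section on it, then it would be globally generated by homogeneity. Then $\cO=\cO(1)\otimes\cO(-1)$ would be ample, contrary to the assumption. So the direct image of $\cO(-1)$ on $O_1$ is an equivariant bundle with no non-zero sections. The dual of an irreducible subbundle of it gives a simple object of level $1$.
\end{proof}

\subsection{The case of $\PGL_n$}
\begin{example}\label{PGL}
Let $n\ge2$, $H=\PGL_n$ and $X=\mathbb P^{n-1}\times X_0$, with the trivial action on $X_0$. For $s\le n$ one has $Y_s\cong\mathbb P^{n-1}\sm\mathbb P^{s-2}$. The variety $Y_{n+1}$ is a torus, and the further $Y_s$ are points. So there are no simple objects of level $\ge n$. For $s<n$, the reductive quotient of $H_s$ is $(\Gm^s\times\GL_{n-s})/\Gm$.

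(1) If $X_0$ is a point, then the levels $1,\dots,n-1$ are anti-affine. The simple objects of $\Sm_K(G)$ thus correspond to the irreducible representations of the $n$ groups
\[\big((\Gm^s\rtimes\Sy_s)\times\GL_{n-s}\big)/\Gm,\qquad0\le s\le n-1.\]

(2) If $\dim X_0>0$, then no level is anti-affine, and $\Sy_s$ acts faithfully on $K_J=k(X_0^s)$. Let $1\le s<n$. By Galois descent, an irreducible bundle is determined by the $\Sy_s$-orbit of the constituents of $E^\vee$, and every orbit arises. Write a constituent as $\bigotimes_i\ell_i^{-a_i}\otimes S_\lambda$. Here the $\ell_i\subset\bar L^n$ are the lines given by the $x_i$, and $S_\lambda$ is the irreducible representation of $\GL((\bar L^n/\sum\ell_i)^\vee)$ of highest weight $\lambda$.

A constituent induces non-trivially to $H_{s-1}$ if and only if it is a quotient of an irreducible representation of $H_{s-1}$. The latter factors through the reductive quotient, in which the image of $H_s$ is parabolic. So the condition is that $(a_s,\lambda)$ be dominant for $\GL_{n-s+1}$. Hence the simple objects of level $s$ correspond to the integer sequences
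\[a_1\ge\dots\ge a_s,\quad\lambda_1\ge\dots\ge\lambda_{n-s},\qquad\sum a_i+\sum\lambda_i=0,\quad a_1<\lambda_1.\]

For $n=2$, the field $K$ is the field $K_{\mathrm d}$ of \cite{R} with $F=k(X_0)$. The modules $M(\rho)$ of level $1$ are the modules $\mathcal J_m$, $m\in\mathbb Z$, of that paper. So the additional simple objects for $F=k$, which \cite[Theorem 7.13(3)]{R} does not exclude, do not exist in any characteristic.
\end{example}

\end{document}
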